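\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
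\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Hodge structures of moduli of pairs, without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20. Secondary: 14H60, 14C30.}
\keywords{Stable pair, vector bundle, complex curve, Hodge structure.}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem that the cohomology of the
moduli spaces of stable pairs on a complex curve $X$ is obtained from
$H^1(X)$ by tensor operations. No wall is crossed. One stack of pairs is
stratified in two ways, and a single induction on the rank then deals
with pairs and bundles, with or without fixed determinant. Two further
arguments cover critical values of the parameter and stable bundles of
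non-coprime rank and degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\geq 2$, integers
$n\geq 2$ and $d$, and a line bundle $L$ of degree $d$. We write $M(n,d)$
for the moduli space of semistable bundles of rank $n$ and degree $d$,
and $\frM_\tau(n,d)$ for that of $\tau$-semistable pairs $(E,\phi)$, where
$E$ is a bundle of this rank and degree, $\phi\in H^0(E)$ and $\tau\in\RR$.
A superscript $s$ denotes the stable locus, and $L$ in place of $d$ denotes
the locus where $\det E\cong L$. Outside a finite set of critical values
of $\tau$, all semistable pairs are stable and the moduli spaces of pairs
are smooth and projective.

As in \cite[\S2.3]{Mu}, a mixed Hodge structure is called
\emph{$R_X$-generated} if each of its weight-graded pieces is a direct
summand of a finite direct sum of Tate-twisted tensor powers
$H^1(X)^{\ox k}(l)$. The purpose of this note is to give a simpler proof
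of the following results of Mu\~noz \cite{Mu}.

\begin{theorem}\label{thm:main}
For non-critical $\tau$ and every $i$, the pure Hodge structures
$H^i(\frM_\tau(n,d))$ and $H^i(\frM_\tau(n,L))$ are direct summands of
finite direct sums of Tate-twisted tensor powers of $H^1(X)$.
\end{theorem}

The same induction gives the following classical fact (see \cite{AB}).

\begin{corollary}\label{cor:main}
If $\gcd(n,d)=1$, the same is true of $H^i(M(n,d))$ and $H^i(M(n,L))$.
\end{corollary}

We also prove the general form of the theorem.

\begin{theorem}\label{thm:mixed}
For all $\tau$, $n\geq2$, $d$ and $i$, the mixed Hodge structures
$H^i(\frM^s_\tau(n,d))$, $H^i(\frM^s_\tau(n,L))$, $H^i(M^s(n,d))$ and
$H^i(M^s(n,L))$ are $R_X$-generated.
\end{theorem}

The idea is as follows. Stability of a pair consists of a condition on
the subsheaves of $E$ and a condition on the quotients of $E/\phi(\cO)$.
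We impose only the second. The resulting stack is easy to describe,
because $E$ is an extension of a bundle of rank $n-1$ by a line bundle
$\cO(D)$. We then stratify it by the largest subbundle of $E$ violating
the first condition. All strata but one are built from objects of lower
rank. The remaining stratum is the moduli space of pairs if $d/n<\tau$,
and a stack of bundles with a section if $d/n\geq\tau$. Thus pairs and
bundles come out of the same inductive step.

\medskip

The proof in \cite{Mu} follows the flips of $\frM_\tau(n,d)$ through all
the critical values, as Thaddeus \cite{Th} did in rank two. It requires
a detailed analysis of the iterated extensions in each flip locus, and the
fixed determinant case is left to a remark. That analysis was refined in
\cite{MOS} to study the motive for $n\leq 4$.

The closest work to ours is that of Mozgovoy and Reineke \cite{MR}, who
compute the class of $\frM_\tau(n,d)$ in a Grothendieck ring for every
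rank. They compose Hall algebra identities over all walls, and then insert
the class of the stack of bundles \cite{BD} and the solution of the
Harder--Narasimhan recursion. This gives Theorem \ref{thm:main} for
varying determinant. Our Proposition \ref{prop:strata} is a geometric form
of their wall-crossing formula, proved directly at one value of $\tau$.
We use it to obtain the stacks of bundles too, so nothing about their
cohomology has to be known in advance. Since it is an actual
stratification, it also applies to fixed determinant and to individual
cohomology groups of non-compact spaces. A class in a Grothendieck ring
does not control such groups, and the diagonal argument of Beauville
\cite{Be}, which gives Corollary \ref{cor:main} for $M(n,d)$, relies on
compactness.

Several other ingredients are borrowed. Describing stable pairs by a
torsion pair is an idea found in \cite{Br,MR}; see also \cite{Gi}.
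Stacks of extensions are handled as in \cite[\S3]{GHS}, and quotient
stacks as in \cite{BD}. Section \ref{sec:bundles} combines the
Jordan--H\"older strata, which also appear in \cite{Mu}, with a
cohomological version of the inversion over semisimple subobjects used to
count stable objects in \cite{Re,Mo}.

Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section
\ref{sec:pairs}. The last two sections are needed only for Theorem
\ref{thm:mixed}.

\section{Hodge structures}\label{sec:hodge}

A variety is a separated scheme of finite type over $\CC$; nilpotents play
no role. Cohomology has rational coefficients, and mixed Hodge structures
are graded-polarisable. See \cite{PS} for background. The functor $\Gr^W$
is exact, polarisable Hodge structures are semisimple, and
$H^1(X)^*$ is a twist of $H^1(X)$. Hence the $R_X$-generated structures
are closed under subobjects, quotients, extensions, tensor products,
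twists and duals.

\subsection{Good varieties}

We call a variety $Y$ \emph{good} if every $H^i_c(Y)$ is $R_X$-generated.
For smooth $Y$, Poincar\'e duality shows that this is equivalent to the
same condition on $H^i(Y)$. A \emph{stratification} is a finite partition
which can be ordered so that the union of the first $j$ parts is closed
for each $j$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item A product of good varieties is good.
\item Let $Y$ be stratified. If all strata are good, so is $Y$. If $Y$
and all strata but one are good, so is the remaining stratum.
\item Let $Y'\to Y$ be a finite surjection whose fibres are the orbits of
a finite group acting on $Y'$. If $Y'$ is good, so is $Y$.
\item Let $Y'\to Y$ be an affine bundle (a torsor under a vector bundle),
or the complement $V-W$ of a subbundle $W$ of smaller rank in a vector
bundle $V$, or a principal $\GL_N$- or $\PGL_N$-bundle. Then $Y'$ is good
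if and only if $Y$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the K\"unneth formula. Part (2) follows from the long exact
sequence of a closed subset and its complement. In (3), $H^*_c(Y)$ is the
invariant part of $H^*_c(Y')$.

In (4), an affine bundle changes $H_c^*$ only by a shift and a twist. So if
$V$ and $W$ have ranks $v>w$, there is an exact sequence
\[
 H_c^{j}(V-W)\to H_c^{j-2v}(Y)(-v)\to H_c^{j-2w}(Y)(-w)\to H_c^{j+1}(V-W).
\]
If $Y$ is good, then so is $V-W$. The converse follows by descending
induction on the degree, as $j-2v<j-2w$. A principal $\GL_N$-bundle is a
tower of such complements: choose the vectors of a frame one at a time.
Finally, let $Y'$ be a principal $\PGL_N$-bundle and $P\to Y$ the
associated $\PP^{N-1}$-bundle. Leray--Hirsch, applied to the powers of
$c_1(T_{P/Y})$, gives $H_c^j(P)=\bigoplus_{i<N}H_c^{j-2i}(Y)(-i)$, and
$Y'$ is an affine bundle over the frame bundle of $T_{P/Y}$.
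\end{proof}

In particular $\Sym^kX$ is good. So is $\Pic^d=\Pic^d(X)$, whose
cohomology is the exterior algebra on $H^1(X)$.

\subsection{Good stacks}

By a \emph{stack} we mean a quotient $[Y/G]$ of a variety by a product of
general linear groups, and we call it \emph{good} if $Y$ is good. This does
not depend on the presentation, by Lemma \ref{lem:rules}(4): the fibre
product of two presentations over the stack is a principal bundle over
each of them. Lemma \ref{lem:rules} extends to stacks by pulling back to a
presentation. In particular, we never need the cohomology of a stack.

The stacks below parametrise sheaves on $X$ in bounded families, together
with maps between them. They have the required form, with $Y$ obtained by
choosing a basis of $H^0(F(m))$, $m\gg0$, for each sheaf $F$ involved.

The next notion takes care of fixed determinants.

\begin{definition}
A stack $\cX$ with a morphism $\delta:\cX\to\Pic^d$ is \emph{very good} if
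$Z\x_{\Pic^d}\cX$ is good for every good variety $Z$ with a morphism to
$\Pic^d$.
\end{definition}

Taking $Z=\Pic^d$ or a point shows that $\cX$ and the fibres of $\delta$
are then good. By base change, parts (2) and (4) of Lemma \ref{lem:rules}
hold for very good stacks over $\Pic^d$. For moduli of bundles or pairs,
$\delta$ will always be $\det E$.

\begin{lemma}\label{lem:product}
If $(\cX,\delta)$ is very good and $\cY$ is a good stack with any morphism
$\delta':\cY\to\Pic^e$, then $(\cY\x\cX,\delta'\ox\delta)$ is very good.
\end{lemma}

\begin{proof}
We may replace $\cY$ by a presentation $Y$. For $f:Z\to\Pic^{d+e}$ we have
$Z\x_{\Pic^{d+e}}(Y\x\cX)=(Z\x Y)\x_{\Pic^d}\cX$, where $Z\x Y$ maps to
$\Pic^d$ by $f\ox\delta'^{-1}$. If $Z$ is good, so is $Z\x Y$.
\end{proof}

\section{Bundles, pairs and extensions}\label{sec:prelim}

For a coherent sheaf $F$ on $X$, let $F^{\geq\tau}$ and $F^{>\tau}$ be the
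terms of its Harder--Narasimhan filtration which collect the factors of
slope $\geq\tau$ and $>\tau$, respectively. Torsion has slope $+\infty$.
The condition $F=F^{\geq\tau}$ says that all non-zero locally free
quotients of $F$ have slope $\geq\tau$, and it is preserved by quotients
and extensions. The subsheaf $A=F^{\geq\tau}$ is characterised by
$A=A^{\geq\tau}$ and $(F/A)^{\geq\tau}=0$. We recall the standard
behaviour in families (cf.\ \cite{Sh}).

\begin{lemma}\label{lem:HN}
In a flat family of coherent sheaves $F$ on $X$, the rank and degree of
$F^{\geq\tau}$ define a stratification of the base. Over each stratum these
subsheaves form a subfamily with flat quotient. The same holds for
$F^{>\tau}$ and for the torsion subsheaf.
\end{lemma}

\begin{proof}
The sheaf $F^{\geq\tau}$ is the unique subsheaf $A$ for which
$(\deg A-\tau\rk A,\ \rk A)$ is lexicographically maximal. By boundedness,
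this maximum takes finitely many values. It is upper semicontinuous
because relative Quot schemes are proper. Once the strata with larger
value are removed, the relevant Quot scheme has at most one point in each
fibre, and that point is reduced as $\Hom(A,F/A)=0$. So the Quot scheme
embeds as the stratum. For the last assertion, increase $\tau$ slightly or
take $\tau\gg0$.
\end{proof}

Let $A$ and $B$ be flat families of coherent sheaves on $X$ over a stack
$\cX$, with $A$ locally free. We denote by $\uExt(B,A)$ the stack of points
$x\in\cX$ together with an exact sequence $0\to A_x\to F\to B_x\to0$.

\begin{lemma}\label{lem:ext}
If $\cX$ is good, or very good, then so is $\uExt(B,A)$.
\end{lemma}

\begin{proof}
Let $\pi:X\x\cX\to\cX$ be the projection. For $m\gg0$ we have a resolution
$0\to R_1\to R_0\to B\to0$ with $R_0=(\pi^*\pi_*B(m))(-m)$ and
$\Ext^1(R_0,A)=0$ on each fibre. As $X$ is a curve, also
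$\Ext^1(R_1,A)=0$. Hence the $V_i=\pi_*(R_i^*\ox A)$ are vector bundles on
$\cX$. Push-out defines a map $V_1\to\uExt(B,A)$. A point of $V_1$ above an
extension $F$ is the same as a lift of $R_0\to B$ to $F$, and these lifts
form a torsor under $V_0$. So $V_1$ is an affine bundle over both $\cX$ and
$\uExt(B,A)$, and Lemma \ref{lem:rules}(4) applies.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $K\subset E'$ and $A$ be sheaves. An extension $0\to A\to E\to E'\to0$
with a lift of $K$ to $E$ is equivalent to an extension
$0\to A\to Q\to E'/K\to0$. The same holds in families.
\end{lemma}

\begin{proof}
The constructions $Q=E/K$ and $E=Q\x_{E'/K}E'$ are mutually inverse.
\end{proof}

From now on a \emph{pair} $(E,\phi)$ has $\phi\neq0$, which is automatic
for stable pairs, and we put $Q=E/\phi(\cO)$. The pair is $\tau$-stable if
its non-zero subbundles have slope $<\tau$ and the non-zero quotient
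bundles of $E$ which kill $\phi$ have slope $>\tau$. In our notation this
reads
\begin{equation}\label{eqn:stable}
 E^{\geq\tau}=0 \quad\text{and}\quad Q=Q^{>\tau}.
\end{equation}
Semistability reads $E^{>\tau}=0$ and $Q=Q^{\geq\tau}$. A stable pair has
$\Hom(Q,E)=0$, so it has no non-trivial automorphisms, and the stack of
stable pairs is the variety $\frM_\tau^s(n,d)$.

The four spaces in Theorem \ref{thm:mixed} are known to be smooth. (For
pairs, the stack of all pairs is open in $\uExt(Q,\cO)$ over the smooth
stack of sheaves $Q$ of rank $n-1\geq1$. On the latter $\det$ is smooth,
since it is equivariant for tensoring by $\Pic^0$.) So our task is to show
that they are good.

\section{Hodge structures of moduli of pairs}\label{sec:pairs}

For $n\geq1$, consider the following stacks of objects of rank $n$ and
degree $d$:
\begin{align*}
 \cB_\tau(n,d)&=\{\text{bundles } E \ ;\ E=E^{\geq\tau}\},\\
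 \cP_\tau(n,d)&=\{\text{pairs } (E,\phi)\ ;\ Q=Q^{\geq\tau}\},\\
 \cN_\tau(n,d)&=\{(E,\phi)\in\cP_\tau(n,d)\ ;\ E^{\geq\tau}=0\}.
\end{align*}
The conditions are open. The first family is bounded because its slopes
are bounded below, and the other two are bounded by part (a) of the next
proposition. Note that $\cB_{d/n}(n,d)$ is the stack of semistable bundles.

\begin{proposition}\label{prop:strata}
For $n\geq2$, the stack $\cP_\tau(n,d)$ has two stratifications.
\begin{enumerate}
\item[(a)] The strata of the first are the stacks $\uExt(G,\cO(D))$ over
\[
 \{(D,G)\}=\Sym^kX\x\cB_\tau(n-1,d-k),\qquad 0\leq k\leq d-(n-1)\tau .
\]
\item[(b)] The strata of the second are the stacks
$\uExt(E'/\phi'(\cO),A)$ over
\[
 \{((E',\phi'),A)\}=\cN_\tau(n-r,d-e)\x\cB_\tau(r,e),\qquad 0<r<n,
\]
together with one more. If $d/n<\tau$, the extra stratum is
$\cN_\tau(n,d)$. If $d/n\geq\tau$, it is the stack of all pairs $(E,\phi)$
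with $E\in\cB_\tau(n,d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $D$ be the divisor of zeros of $\phi$. The torsion of $Q$ is
$\cO(D)/\cO$, and the quotient by it is the bundle $G=E/\cO(D)$. We have
$Q=Q^{\geq\tau}$ if and only if $G=G^{\geq\tau}$. Conversely, any extension
of $G$ by $\cO(D)$ gives a pair with divisor of zeros $D$. Now stratify by
$\deg D$, using Lemma \ref{lem:HN}.

(b) Stratify by the rank $r$ and degree $e$ of $A=E^{\geq\tau}$. The case
$A=0$ forces $d/n<\tau$ and gives $\cN_\tau(n,d)$. The case $A=E$ forces
$d/n\geq\tau$, and the condition on $Q$ is then automatic.

Let $0<r<n$. The bundle $E'=E/A$ has slope $<\tau$, so it is not a
quotient of $Q$. Therefore the image $\phi'$ of $\phi$ in $E'$ is non-zero.
As $Q'=E'/\phi'(\cO)$ is a quotient of $Q$, the pair $(E',\phi')$ lies in
$\cN_\tau(n-r,d-e)$. By Lemma \ref{lem:glue} with $K=\phi'(\cO)$, the
remaining datum is the extension $0\to A\to Q\to Q'\to0$. Conversely, take
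any $(E',\phi')\in\cN_\tau(n-r,d-e)$, any $A\in\cB_\tau(r,e)$ and any such
extension. Then $Q=Q^{\geq\tau}$, since this holds for $A$ and $Q'$. The
corresponding $E$ is an extension of $E'$ by $A$, so it is a bundle with
$E^{\geq\tau}=A$.
\end{proof}

\begin{theorem}\label{thm:induction}
For all $\tau$ and $d$, the stack $\cB_\tau(n,d)$ is very good for
$n\geq1$. The stack $\cN_\tau(n,d)$ is good for $n=1$ and very good for
$n\geq2$.
\end{theorem}

\begin{proof}
We use induction on $n$. When non-empty, $\cB_\tau(1,d)$ is
$[\Pic^d/\GL_1]$ with trivial action, and $\cN_\tau(1,d)$ is $\Sym^dX$.
This settles $n=1$.

Let $n\geq2$. Every stratum in Proposition \ref{prop:strata}, except the
extra one, is a stack of extensions over the product of a good stack and a
very good stack $\cB_\tau(r,e)$ with $0<r<n$. Moreover, $\det E$ is the
product of the determinants on the two factors. These strata are very good
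by Lemmas \ref{lem:product} and \ref{lem:ext}. By (a), $\cP_\tau(n,d)$ is
very good. By (b), the extra stratum is very good as well.

If $d/n<\tau$, the extra stratum is $\cN_\tau(n,d)$, while $\cB_\tau(n,d)$
is empty. If $d/n\geq\tau$, then $\cN_\tau(n,d)$ is empty. To treat
$\cB_\tau(n,d)$ in this case we may assume $\tau>2g-2$, because tensoring
by a line bundle of degree $t$ identifies $\cB_\tau(n,d)$ with
$\cB_{\tau+t}(n,d+nt)$ and translates the determinant. Then
$H^1(E)=\Hom(E,K_X)^*=0$, so the spaces $H^0(E)$ form a vector bundle of
rank $d-n(g-1)>0$ on $\cB_\tau(n,d)$. The extra stratum is the complement
of its zero section. Hence $\cB_\tau(n,d)$ is very good by Lemma
\ref{lem:rules}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
The stack $\cN_\tau(n,d)$ contains all $\tau$-stable pairs and consists of
$\tau$-semistable ones. For non-critical $\tau$ it therefore equals
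$\frM_\tau(n,d)$. So $\frM_\tau(n,d)$ and $\frM_\tau(n,L)$ are good, and
their cohomology is pure since they are smooth and projective.

In the usual construction by Quot schemes \cite[\S4.3]{HL},
\begin{equation}\label{eqn:quot}
 \begin{gathered}
 \text{the stack of stable bundles is } [R/\GL_N], \text{ and}\\
 R\to M^s(n,d) \text{ is a principal $\PGL_N$-bundle.}
 \end{gathered}
\end{equation}
If $\gcd(n,d)=1$, this stack is $\cB_{d/n}(n,d)$. So $M(n,d)$ and $M(n,L)$
are good by Lemma \ref{lem:rules}(4).
\end{proof}

\section{Critical values of the parameter}\label{sec:critical}

Let $\tau$ be arbitrary. Write $\cS(r)=\cB_\tau(r,r\tau)$ for the stack of
semistable bundles of rank $r$ and slope $\tau$, which is empty unless
$r\tau\in\ZZ$. It is very good for $r\geq1$, and we let $\cS(0)$ be a
point. Recall that the semistable bundles of slope $\tau$, together with
$0$, form an abelian subcategory of the coherent sheaves, closed under
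extensions.

\begin{proposition}\label{prop:critical}
The variety $\frM^s_\tau(n,d)$ is good for $n=1$ and very good for
$n\geq2$.
\end{proposition}

\begin{proof}
For $n=1$ it equals $\cN_\tau(1,d)$. Let $n\geq2$ and use induction on $n$.
Stratify $\cN_\tau(n,d)$ by the rank and degree of $Q^{>\tau}$, and let
$K\subset E$ be the preimage of this subsheaf. Then $E/K\in\cS(r)$ for some
$0\leq r<n$, and $(K,\phi)$ is $\tau$-stable by \eqref{eqn:stable}. The
stratum $r=0$ is $\frM^s_\tau(n,d)$, so it suffices to show that the others
are very good.

Fix $r\geq1$. The variety $\frM=\frM^s_\tau(n-r,d-r\tau)$ is good by
induction. For $j\geq0$, let $\cF_j$ be the stack of extensions
\[
 0\to K\to E\to C\to0,\qquad (K,\phi)\in\frM,\quad C\in\cS(j),
\]
and let $\cF_j^\circ\subset\cF_j$ be the open part where $E^{\geq\tau}=0$.
Our stratum is $\cF_r^\circ$, and $\cF_0^\circ=\frM$ is good. We show by
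induction on $j\geq1$ that $\cF_j^\circ$ is very good.

The stack $\cF_j$ is very good by Lemmas \ref{lem:product} and
\ref{lem:ext}. Stratify it by the rank $a$ and the degree of
$A=E^{\geq\tau}$. Neither $K$ nor $C$ has a subsheaf of slope $>\tau$, so
$A\in\cS(a)$. The kernel of $A\to C$ is zero or of slope $\tau$, and it
lies in $K$, so it is zero. Thus $C'=C/A\in\cS(j-a)$, and
$0\to K\to E/A\to C'\to0$ is a point of $\cF^\circ_{j-a}$. By Lemma
\ref{lem:glue} the remaining datum is an extension of $C'$ by $A$, and every
such extension occurs. So the stratum is $\uExt(C',A)$ over
$\cF^\circ_{j-a}\x\cS(a)$. It is very good for $a\geq1$, and hence so is the
remaining stratum $\cF_j^\circ$.
\end{proof}

\section{Hodge structures of moduli of stable bundles}\label{sec:bundles}

In this section all non-zero bundles are semistable of slope $\mu=d/n$. We
first treat bundles with prescribed Jordan--H\"older factors.

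\begin{lemma}\label{lem:JH}
Let $B$ be a good variety carrying families $F_1,\dots,F_k$ of stable
bundles, pairwise non-isomorphic at each point. For $m\in\NN^k$, let
$\cE_m$ be the stack of all $(b,E)$ such that $E$ is $S$-equivalent to
$\bigoplus F_{i,b}^{\oplus m_i}$. Then $\cE_m$ is good.
\end{lemma}

\begin{proof}
We use induction on $\sum m_i$, starting from $\cE_0=B$. Let $m\neq0$. The
upper semicontinuous functions $h_i=\dim\Hom(F_{i,b},E)$ stratify $\cE_m$
into pieces $\cE_m^h$ with $0\neq h\leq m$, in the componentwise order.
For such an $h$, let $\cZ_h$ be the stack
$\uExt(E',\bigoplus F_i^{\oplus h_i})$ over $\cE_{m-h}=\{(b,E')\}$. It is
good by induction and Lemma \ref{lem:ext}.

A point of $\cZ_h$ is the same as a point $(b,E)\in\cE_m$ with an injection
$\bigoplus F_{i,b}^{\oplus h_i}\to E$. By Schur's lemma, such an injection is a
choice of $h_i$ independent vectors in $\Hom(F_{i,b},E)$ for each $i$. These
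spaces form vector bundles on each reduced stratum. Hence $\cZ_h$ is
stratified by the preimages of the $\cE_m^{h'}$ with $h'\geq h$, and each
preimage is a tower of complements $V-W$ over $\cE_m^{h'}$. By Lemma
\ref{lem:rules}(2) and (4), if $\cE_m^{h'}$ is good for all $h'>h$, then
$\cE_m^h$ is good. Descending induction on $h$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:bundles}
The varieties $M^s(n,L)$ and $M^s(n,d)$ are good.
\end{proposition}

\begin{proof}
Put $J=\Pic^0$. As $M^s(n,d)$ is the quotient of $M^s(n,L)\x J$ by the
$n$-torsion group $J[n]$, we need only treat $M^s(n,L)$. We use induction on
$n$, the case $n=1$ being a point.

A point of $M(n,L)$ has \emph{type} $\lambda=\{(r_i,m_i)\}_{i=1}^k$ if it is
represented by $\bigoplus F_i^{\oplus m_i}$, with $F_i$ pairwise
non-isomorphic stable bundles of ranks $r_i$. Let $M_\lambda$ be the set of
these points. Define the projective variety
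\[
 \bar P_\lambda=\Big\{(F_i)\in\prod M(r_i,r_i\mu)\ ;\
 \bigotimes(\det F_i)^{m_i}\cong L\Big\}.
\]
Let $P_\lambda\subset\bar P_\lambda$ be the open set where all $F_i$ are
stable, and $U_\lambda\subset P_\lambda$ the open set where they are also
pairwise non-isomorphic. The proper map $\bar P_\lambda\to M(n,L)$,
$(F_i)\mapsto\bigoplus F_i^{\oplus m_i}$, sends $U_\lambda$ onto
$M_\lambda$. It sends every other point to a type with larger $\sum m_i$,
or with the same $\sum m_i$ and smaller $k$. Therefore the $M_\lambda$
stratify $M(n,L)$, and $U_\lambda\to M_\lambda$ is finite. Its fibres are
the orbits of the group of permutations of the indices preserving
$(r_i,m_i)$.

Let $\lambda\neq\{(n,1)\}$, so that all $r_i<n$. We claim that $U_\lambda$
is good. Choose line bundles $L_i$ of degrees $r_i\mu$ and put
\[
 T=\Big\{(N_i)\in J^k\ ;\ \bigotimes(L_i\ox N_i^{r_i})^{m_i}\cong L\Big\}.
\]
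This is a fibre of a homomorphism $J^k\to J$. Its components are translates
of an abelian subvariety, whose cohomology is a quotient of $H^*(J^k)$. So
$T$ is good. The map $((F_i),(N_i))\mapsto(F_i\ox N_i)$ presents
$P_\lambda$ as the quotient of $\prod M^s(r_i,L_i)\x T$ by $\prod J[r_i]$,
so $P_\lambda$ is good. Stratify $P_\lambda$ according to which of the $F_i$
are isomorphic. The strata are $U_\lambda$ and varieties $U_{\lambda'}$ with
smaller $k$, obtained by merging indices and adding their multiplicities.
The claim follows by induction on $k$.

Let $\cS$ be the stack of semistable bundles of rank $n$ and determinant
$L$, and $\cS_\lambda$ the preimage of $M_\lambda$ in $\cS$. By
\eqref{eqn:quot} there is a principal $\prod\PGL_{N_i}$-bundle
$B\to U_\lambda$ which carries families $F_i$, and $B$ is good. The stack
$\cE_m$ of Lemma \ref{lem:JH} is $B\x_{M_\lambda}\cS_\lambda$. In the
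sequence
\[
 B\x_{M_\lambda}\cS_\lambda\longrightarrow
 U_\lambda\x_{M_\lambda}\cS_\lambda\longrightarrow\cS_\lambda ,
\]
Lemma \ref{lem:rules}(4) applies to the first map and Lemma
\ref{lem:rules}(3) to the second. Hence $\cS_\lambda$ is good for every
$\lambda\neq\{(n,1)\}$. As $\cS$ is good by Theorem \ref{thm:induction}, the
remaining stratum is good. This is the stack of stable bundles with
determinant $L$, so $M^s(n,L)$ is good by \eqref{eqn:quot}.
\end{proof}

Theorem \ref{thm:mixed} follows from Propositions \ref{prop:critical} and
\ref{prop:bundles} by Poincar\'e duality.

\end{document}
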